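\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\K}{{\mathcal K}}

\title[Noether's Bound]
{Noether's Bound, Complete Intersections and Bireflections in
Modular Invariant Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A50 (primary), 13C40, 13D45, 20C20 (secondary)}

\begin{document}

\begin{abstract}
A conjecture from 2001 predicts that a Cohen--Macaulay invariant ring of
a finite linear group $G$ is generated in degrees at most $|G|$, in any
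characteristic. We prove it for all invariant rings which are complete
intersections, and show that their relations have degrees at most $2|G|$.
Both bounds are sharp.
In characteristic $p\ge5$ we also prove the conjecture for all groups
whose Sylow $p$-subgroup $P$ has Cohen--Macaulay invariants, unless $P$ is
normal and the images of the maps $g-1$, $1\ne g\in P$, have a line in
common. Finally, we show that Noether's bound holds for every
representation of dimension at most three.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Let $V$ be a vector space of dimension $n$ over a field $k$ of
characteristic $p\ge0$ and let $G\subseteq\GL(V)$ be a finite group.
We write $A:=k[V]={\rm Sym}(V^*)$ and $R:=A^G$, and denote by $\beta(R)$
the largest degree in a minimal set of homogeneous generators of the
$k$-algebra $R$.

E.~Noether \cite{Noether} proved that $\beta(R)\le|G|$ if $p=0$.
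Fleischmann \cite{Fleischmann} and Fogarty \cite{Fogarty} extended this
inequality, known as \emph{Noether's bound}, to all cases where $p$ does
not divide $|G|$. Under the same assumption Derksen \cite{Derksen} showed
that the relations between the generators are generated in degrees at most
$2|G|$. In the modular case there is no bound for $\beta(R)$ in terms of
$|G|$ alone (Richman \cite{Richman}). The general estimate here is due to
Symonds:

\begin{thm}[\cite{Symonds}]\label{Symonds}
The local cohomology module $H^i_{R_+}(R)$ is zero in degrees greater than
$-i$, for all $i$. If $n>1$ and $|G|>1$, then $\beta(R)\le n(|G|-1)$ and
the relations are generated in degrees at most $2n(|G|-1)$.
\end{thm}

Non-modular invariant rings are Cohen--Macaulay, whereas the standard
examples violating Noether's bound are not. Kemper, K\"ording, Malle,
Matzat, Vogel and Wiese \cite[\S5]{KKMMVW} proposed the following (see also
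\cite[\S3.8]{DK}).

\begin{conjecture}\label{conj}
If $R$ is Cohen--Macaulay, then $\beta(R)\le|G|$.
\end{conjecture}

Another conjecture of \cite{KKMMVW} concerns the Gorenstein property. It
led to Braun's modular version of Watanabe's theorem \cite{Braun}, which
Fleischmann and Woodcock \cite{FW} generalized to a description of the
quasi-canonical module of $R$. By these results one can tell which
Cohen--Macaulay invariant rings are Gorenstein. Much less is known about
the degrees of their generators. The estimate
$\beta(R)\le\max\{|G|,n(|G|-1)\}$, found for Gorenstein rings in
\cite{CGHSW} and for Cohen--Macaulay rings in \cite{Broer97}, is no better
than Theorem \ref{Symonds}. Noether's bound is known if $R$ is a direct
summand of $A$ \cite{Broer05}, in particular if $R$ is a polynomial ring.
However, this splitting already fails for many hypersurfaces.

In this paper we prove Conjecture \ref{conj} for three large classes of
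representations. We do not prove it in full, and Remark \ref{open} says
what is left. Our main result has no restriction on the group, the
dimension or the characteristic.

\begin{thm}\label{main}
Let $R\cong k[T_1,\dots,T_{n+c}]/(F_1,\dots,F_c)$ be a complete
intersection, where the $T_i$ correspond to minimal homogeneous generators
and the $F_j$ are homogeneous. Then for all $i$ and $j$
$$\deg T_i\le|G|\qquad\text{and}\qquad \deg F_j\le2|G|.$$
\end{thm}

\begin{rem}
Both bounds are attained in every positive characteristic. If $G$ has
order $p$ and acts with two Jordan blocks of size two, then $R$ is a
hypersurface with generators of degrees $1,1,2,p,p$ and a relation of
degree $2p$.
\end{rem}

The non-modular proofs use the Reynolds operator, and bound the generators
before the relations. We argue in the opposite order. The degrees of the
relations of a complete intersection can be read off from the
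differentials of invariants along a single general plane in $V$. Outside
the origin such a plane meets only stabilizers with polynomial invariants,
and this lets us construct enough differentials by relative transfers.
A generator of degree greater than $|G|$ is then impossible, because it
would force a relation of degree greater than $2|G|$.

The usual way to show that $R$ is Cohen--Macaulay is to show this for
$A^P$, where $P$ is a Sylow $p$-subgroup of $G$ \cite{CHP}. For that
situation we use the following terminology.

\begin{df}
\begin{enumerate}
\item A \emph{unipotent bireflection} is an element $g\ne1$ of $\GL(V)$ of
$p$-power order with $\dim(g-1)V\le2$.
\item $G^+\unlhd G$ is the subgroup generated by all $p$-elements, with
$G^+:=1$ if $p=0$.
\item A $p$-group $1\neq P\subseteq\GL(V)$ is \emph{centred} if
$\bigcap_{1\ne g\in P}(g-1)V\ne0$.
\end{enumerate}
\end{df}

\begin{thm}\label{biref}
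Let $p\ge5$. Assume that $G^+$ is generated by unipotent bireflections and
is not a centred $p$-group. Then $\beta(R)\le|G|$.
\end{thm}

No hypothesis on the depth of $R$ is made here. Together with Theorem
\ref{main} this gives:

\begin{cor}\label{sylow}
Let $p\ge5$ and let $P$ be a Sylow $p$-subgroup of $G$. Then
$\beta(R)\le|G|$ in each of the following cases:
\begin{enumerate}
\item $A^P$ is a complete intersection;
\item $A^P$ is Cohen--Macaulay and $P$ is not normal in $G$;
\item $A^P$ is Cohen--Macaulay and $P$ is not centred.
\end{enumerate}
\end{cor}

In case (1) the ring $R$ itself need not be a complete intersection; the
special case $P=1$ is the non-modular one.

If $n\le3$, then $R$ is always Cohen--Macaulay \cite{Smith}, and we obtain
the conjecture without exceptions:

\begin{thm}\label{dim3}
If $n\le3$, then $\beta(R)\le|G|$ in every characteristic.
\end{thm}

This does not extend to $n=4$: a single Jordan block of size four and order
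$p\ge5$ has $\beta(R)=2p-3$ \cite{FSSW}.

For a character $\chi:G\to k^\times$ let
$A_\chi:=\{a\in A\mid ga=\chi(g)a\ \forall g\in G\}$. Every reflexive
$R$-module of rank one, and in particular the quasi-canonical module, is
isomorphic to some $A_\chi$ (\cite{Nakajima}, \cite{FW}). The degree bounds
pass to these modules.

\begin{cor}\label{semi}
Assume that $A^{G^+}$ is a complete intersection, or that $G$ satisfies the
hypotheses of Theorem \ref{biref}, Corollary \ref{sylow} or Theorem
\ref{dim3}. Then every $R$-module $A_\chi$ is generated in degrees at most
$|G|-|G^+|$.
\end{cor}

\section{Stabilizers of hyperplanes and orbits of linear forms}
\label{prelim}

None of our hypotheses or conclusions is affected by extending the field.
{\bf Throughout we assume that $k$ is algebraically closed, and we set
$N:=|G|$.} A \emph{reflection} is an element $g$ with $\dim(g-1)V=1$, and a
\emph{transvection} is a unipotent reflection. We use the following known
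facts.

\begin{enumerate}
\item[(F1)] (\cite{Fleischmann}, \cite{Fogarty}, \cite[\S3.8]{DK})
Let a finite group $\Gamma$ of order $m\in k^\times$ act by graded
automorphisms on a finitely generated connected graded commutative
$k$-algebra $B$. Then $(B_+)^m\subseteq B^\Gamma_+B$ and
$\beta(B^\Gamma)\le m\beta(B)$. Taking $B=A^{G^+}$, we see that Noether's
bound for $G^+$ implies Noether's bound for $G$.
\item[(F2)] (\cite[V, Prop.~2.2]{SGA1}) For $v\in V$ with stabilizer $G_v$,
the map $V/G_v\to V/G$ is \'etale at the image of $v$.
\item[(F3)] (\cite[\S3.7]{DK}) The product of the degrees of a homogeneous
system of parameters (hsop) of $R$ is at least $N$. If it equals $N$, then
the hsop generates $R$.
\item[(F4)] (\cite{Kemper}) If $G$ is a $p$-group and $R$ is
Cohen--Macaulay, then $G$ is generated by unipotent bireflections.
\end{enumerate}

Landweber and Stong \cite{LS} showed that a group fixing a hyperplane
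pointwise has polynomial invariants. We need a property of the
differentials of the generators, so we recall the construction given by
Hartmann and Shepler \cite{HS}.

\begin{lemma}\label{hyperplane}
Let the finite group $K\subseteq\GL(V)$ fix the hyperplane $\ker x$
pointwise, where $0\ne x\in V^*$. Then $A^K=k[z_1,\dots,z_n]$ with $z_i$
homogeneous of degree $d_i\le|K|$, such that for $d_i\ge2$ all first
partial derivatives of $z_i$ are divisible by $x^{d_i-2}$.
\end{lemma}

\begin{proof}
The stabilizer $T$ of $x$ in $K$ is a normal elementary abelian $p$-group,
trivial if $p=0$. We have $K=T\rtimes\langle\sigma\rangle$, where $\sigma$
has order $e\in k^\times$. Complete $x$ to a basis of $V^*$ by
$\sigma$-fixed forms $y_1,\dots,y_{n-1}$. If $T=1$, then
$y_1,\dots,y_{n-1},x^e$ are the required generators, so let $p>0$.

Call a polynomial \emph{additive of degree $q$} if $q$ is a power of $p$
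and it is a linear combination of the monomials $x^{q-p^j}y_i^{p^j}$ with
$p^j\le q$. Such a polynomial $z$ satisfies $\tau z-z\in kx^q$ for
$\tau\in T$. We claim that there are $T$-invariant additive polynomials
$z_1,\dots,z_{n-1}$, of degrees $d_i$ with $\prod d_i\le|T|$, which form an
hsop together with $x$.

By induction on $|T|$ we may assume that we have them for a subgroup $T'$
of index $p$. Take $\tau\in T\setminus T'$ and write
$\tau z_i-z_i=a_ix^{d_i}$. If all $a_i$ vanish, we are done. Otherwise
choose $i$ with $a_i\ne0$ and $d_i$ minimal, and make the replacements
$$z_j\mapsto z_j-\frac{a_j}{a_i}x^{d_j-d_i}z_i\quad(j\ne i,\ a_j\ne0),
\qquad z_i\mapsto z_i^p-(a_ix^{d_i})^{p-1}z_i.$$
The new polynomials are additive and $T$-invariant, and they form an hsop
with $x$. This proves the claim.

Now average each $z_i$ over $\langle\sigma\rangle$. It stays additive and
$T$-invariant and does not change modulo $x$. With $z_n:=x^e$ we get
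$A^K=k[z_1,\dots,z_n]$ by (F3). In an additive polynomial of degree $q>1$
the monomials with $j\ge1$ are $p$-th powers. The others are the
$x^{q-1}y_i$, whose partial derivatives are divisible by $x^{q-2}$.
\end{proof}

The next lemma is a variant of Symonds' bound for secondary invariants.
Its advantage is that no hsop has to be found.

\begin{lemma}\label{orbits}
Let $\ell_1,\dots,\ell_n$ be a basis of $V^*$ and let $o_i$ be the length
of the $G$-orbit of $\ell_i$. If $\sum_{i=1}^n(o_i-1)\le N$, then
$\beta(R)\le N$.
\end{lemma}

\begin{proof}
For $D\ge0$ let $I_D$ be the ideal of $R$ generated by $R_1,\dots,R_D$, and
let $n_D$ be the number of indices $i$ with $o_i>D$. The form $\ell_i$ is a
root of $\prod_{\ell\in G\ell_i}(X-\ell)$, so $\ell_i^{o_i}\in I_DA$ if
$o_i\le D$. Hence $\dim R/I_D\le n_D$.

Let $\K_D$ be the Koszul complex over $R$ on the union of $k$-bases of
$R_1,\dots,R_D$, placed in cohomological degrees $\le0$. Its cohomology is
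annihilated by $I_D$. Therefore the local hypercohomology
$H^j_{R_+}(\K_D)$ vanishes for $j>n_D$. Let $b_D(j)$ be the top degree of
$H^j_{R_+}(\K_D)$, or $-\infty$ if this module is zero.

The complex $\K_D$ has a finite filtration whose factors are direct sums of
complexes $\K_{D-1}(-aD)[a]$ with $a\ge0$. The long exact sequences give
$$b_D(j)+jD\ \le\ \max_{j\le i\le n_{D-1}}\bigl(b_{D-1}(i)+iD\bigr).$$
Since $\K_0=R$, Theorem \ref{Symonds} shows that $b_1(j)+j\le0$ for all
$j$. Writing $iD=i(D-1)+i$, we obtain by induction
$$b_D(j)+jD\le n_1+\dots+n_{D-1}\qquad(D\ge1).$$
As $n_N=0$, the cohomology of $\K_N$ has finite length, so
$H^0_{R_+}(\K_N)=R/I_N$. The top degree of this ring is thus at most
$n_1+\dots+n_{N-1}=\sum_i(o_i-1)\le N$. Hence every homogeneous invariant
of degree greater than $N$ lies in $I_N$ and is decomposable.
\end{proof}

\section{Differentials of invariants on a general plane}\label{plane}

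{\bf In this section $n\ge2$ and $G$ is arbitrary.}
Let $\mathcal H$ be the set of hyperplanes $V^g$, where $g\in G$ is a
reflection. For $H\in\mathcal H$ let $G_H$ be the pointwise stabilizer of
$H$. The sets $G_H\setminus\{1\}$ partition the set of reflections in $G$.

Choose a two-dimensional subspace $L\subseteq V$ such that
\begin{enumerate}
\item $L\cap V^g=0$ if $g\ne1$ is not a reflection;
\item $L\not\subseteq H$ for $H\in\mathcal H$, and $L\cap H\cap H'=0$ for
distinct $H,H'\in\mathcal H$.
\end{enumerate}
These are finitely many non-empty open conditions on the Grassmannian, so
$L$ exists.

\begin{lemma}\label{smooth}
The variety $V/G$ is smooth at the image of every $0\ne v\in L$.
\end{lemma}

\begin{proof}
The group $G_v$ is trivial or one of the $G_H$. Now use (F2) and Lemma
\ref{hyperplane}.
\end{proof}

Let $C:=k[L]$, a polynomial ring in two variables, and let $\m:=C_+$. For
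$H\in\mathcal H$ let $\lambda_H\in C_1$ be the restriction of a linear form
defining $H$. The $\lambda_H$ are non-zero and pairwise non-proportional.
Set
$$\Delta:=\prod_{H\in\mathcal H}\lambda_H^{|G_H|-1}.$$

\begin{df}
Let $E:=C\otimes_kV^*$, a free $C$-module generated in degree one. For a
basis $x_1,\dots,x_n$ of $V^*$ define the degree preserving map
$$\delta:A\to E,\qquad
\delta f:=\sum_{i=1}^n\frac{\partial f}{\partial x_i}\Big|_L\otimes x_i.$$
Let $M\subseteq E$ be the $C$-submodule generated by $\delta(R)$.
\end{df}

We view elements $h\in A\otimes_kC$ as polynomial functions $h(u,v)$ of
$u\in V$ and $v\in L$, and define $\bar h\in C$ by $\bar h(v):=h(v,v)$. The
$C$-linear extension of $\delta$ to $A\otimes_kC$ maps $R\otimes_kC$ to $M$
and satisfies $\delta(hh')=\bar h\,\delta h'+\bar h'\,\delta h$.

\begin{lemma}\label{transfer}
Let $K\subseteq G$ be a subgroup and let $h_1,h_2\in A^K\otimes_kC$ satisfy
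$h_i(gv,v)=0$ for all $g\in G\setminus K$ and $v\in L$. Then
$\bar h_1\bar h_2\,\delta f\in M$ for every $f\in A^K$.
\end{lemma}

\begin{proof}
The relative transfer
$$\Phi(u,v):=\sum_{Kg\in K\backslash G}
\bigl(f(gu)-f(v)\bigr)\,h_1(gu,v)\,h_2(gu,v)$$
lies in $R\otimes_kC$, so $\delta\Phi\in M$. A summand with $g\notin K$ has
two factors vanishing for $u=v$, so it is killed by $\delta$. The summand
with $g=1$ is mapped to $\bar h_1\bar h_2\,\delta f$.
\end{proof}

Our functions $h_i$ will be products of linear forms vanishing on the
graphs of group elements. Such products also underlie the non-modular
proofs of Noether's bound in \cite{Fogarty} and \cite{DS}.

\begin{lemma}\label{generic}
$(\Delta^2E)_d\subseteq M$ for all $d\ge2N-1$. In particular $M$ has rank
$n$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{transfer} with $K=1$, with $f\in V^*$ and with
$h_1,h_2$ of the form
$$h(u,v)=\prod_{g\ne1}\ell_g(u-gv),\qquad\ell_g\in V^*.$$
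If $g$ is not a reflection, then $1-g$ is injective on $L$, so
$\ell_g(v-gv)$ can be any element of $C_1$. If $1\ne g\in G_H$, then it can
be taken to be $\lambda_H$. Hence the $\bar h$ span $(\Delta C)_{N-1}$, and
the products $\bar h_1\bar h_2\,\delta f$ span $(\Delta^2E)_{2N-1}$. As
$\deg\Delta\le N-1$, this space generates $\Delta^2E$ in all higher
degrees.
\end{proof}

\begin{lemma}\label{cH}
For each $H\in\mathcal H$ there is a homogeneous element $c_H\in C$ of
degree $2(N-|G_H|)$ such that
\begin{enumerate}
\item $c_H\,\delta f\in M$ for all $f\in A^{G_H}$;
\item $c_H$ is not divisible by $\lambda_H$;
\item $c_H$ is divisible by $\lambda_{H'}^{2|G_{H'}|-2}$ for all
$H'\in\mathcal H\setminus\{H\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K:=G_H$ and let $v_0$ span $L\cap H$, so that $G_{v_0}=K$. Choose
$\ell\in V^*$ with $\ell(v_0-gv_0)\ne0$ for all $g\notin K$. Let $g$ run
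through representatives of the cosets $Kg\ne K$ and set
$$h(u,v):=\prod_{g}\ \prod_{\kappa\in K}\ell(\kappa u-gv).$$
This lies in $A^K\otimes_kC$ and has total degree $N-|K|$. The elements
$g':=\kappa^{-1}g$ run exactly once through $G\setminus K$, and the factor
belonging to $g'$ is $\ell(\kappa(u-g'v))$. So $h(g'v,v)=0$, and
$c_H:=\bar h^2$ satisfies (1) by Lemma \ref{transfer}. We have
$\bar h(v_0)\ne0$, which gives (2). If $1\ne g'\in G_{H'}$, then the factor
of $\bar h$ belonging to $g'$ vanishes on $L\cap H'$. This gives (3).
\end{proof}

\begin{prp}\label{saturation}
The module $H^1_\m(M)\cong H^0_\m(E/M)$ is zero in all degrees $d\ge2N-1$.
\end{prp}

\begin{proof}
The isomorphism holds because $E$ has depth two. Let $d\ge2N-1$ and
$\omega\in E_d$ with $\m^a\omega\subseteq M$ for some $a$. We have to show
that $\omega\in M$.

Fix $H\in\mathcal H$ and put $K:=G_H$, $\lambda:=\lambda_H$. Write
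$C=k[\lambda,t]$ with $t\in C_1$, and take $z_i$ and $d_i$ from Lemma
\ref{hyperplane}. Since $R\subseteq k[z_1,\dots,z_n]$, the chain rule gives
$$t^a\omega=\sum_{i=1}^nb_i\,\delta z_i\qquad\text{with }
b_i\in C_{d+a-d_i}.$$
Set
$$j_i:=2|K|-d_i>0,\qquad s_i:=d-d_i-2(N-|K|).$$
The inequality $d\ge2N-1$ says that $s_i\ge j_i-1$. The homogeneous
components of $C/(\lambda^{j_i})$ of degrees $\ge j_i-1$ all have dimension
$j_i$. Multiplication by $t^ac_H$ is injective on this ring, so it maps the
component of degree $s_i$ onto that of degree $d+a-d_i$. Hence there are
$b_i'\in C_{s_i}$ with
$$t^ac_Hb_i'\equiv b_i\pmod{\lambda^{j_i}}.$$
Put $\omega_H:=\sum_ib_i'c_H\,\delta z_i$. This lies in $M_d$ by Lemma
\ref{cH}(1). By Lemma \ref{hyperplane} we have
$\lambda^{j_i}\delta z_i\in\lambda^{2|K|-2}E$ for all $i$. Therefore
$t^a(\omega-\omega_H)\in\lambda^{2|K|-2}E$, and so
$$\omega-\omega_H\in\lambda_H^{2|G_H|-2}E.$$
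By Lemma \ref{cH}(3) we also have
$\omega_H\in\lambda_{H'}^{2|G_{H'}|-2}E$ for all $H'\ne H$.

It follows that $\omega-\sum_{H\in\mathcal H}\omega_H$ lies in
$(\Delta^2E)_d$, and hence in $M$ by Lemma \ref{generic}. Thus
$\omega\in M$.
\end{proof}

\section{Complete Intersection Rings of Invariants}\label{ci}

{\bf In this section we assume that $R$ is a complete intersection}, with
a presentation as in Theorem \ref{main}. Let $f_i\in R$ be the image of
$T_i$, and put $e_i:=\deg T_i$ and $r_j:=\deg F_j$. As the generators are
minimal, every $F_j$ lies in $(T_1,\dots,T_{n+c})^2$. Adding a trivial
summand to $V$ if necessary, we assume $n\ge2$ and keep the notation of
Section \ref{plane}.

\begin{lemma}\label{resolution}
There is an exact sequence of graded $C$-modules
$$0\longrightarrow\bigoplus_{j=1}^cC(-r_j)\stackrel{J}{\longrightarrow}
\bigoplus_{i=1}^{n+c}C(-e_i)\longrightarrow M\longrightarrow0$$
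in which all entries of $J$ lie in $\m$.
\end{lemma}

\begin{proof}
Let $J$ be the matrix $(\partial F_j/\partial T_i)$, evaluated at the
restrictions of $f_1,\dots,f_{n+c}$ to $L$. Its entries lie in $\m$. By
Lemma \ref{smooth} and the Jacobian criterion, $J$ has rank $c$ at every
point of $L\setminus\{0\}$. So $J$ is injective, and its cokernel $M'$ is
locally free of rank $n$ outside the origin. Since $M'$ has projective
dimension at most one and $\dim C=2$, the ideal $\m$ is not an associated
prime of $M'$. Thus $M'$ is torsion free.

By the chain rule, sending the $i$-th basis vector to $\delta f_i$ defines
a surjection $M'\to M$. Both modules have rank $n$, by Lemma \ref{generic}.
The kernel is therefore a torsion submodule of $M'$, so it is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{resolution} identifies $H^1_\m(M)$ with the kernel of
$$J:\ \bigoplus_jH^2_\m(C)(-r_j)\longrightarrow
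\bigoplus_iH^2_\m(C)(-e_i).$$
The module $H^2_\m(C)(-r_j)$ has a non-zero socle element in degree
$r_j-2$. This element is killed by $J$, since the entries of $J$ lie in
$\m$. Proposition \ref{saturation} gives $r_j-2\le2N-2$, that is,
$r_j\le2N$.

Now let $I\subseteq R$ be the ideal generated by the $f_i$ with $e_i\le N$.
It contains all homogeneous invariants of degrees $1,\dots,N$, so
$\ell^N\in IA$ for every $\ell\in V^*$. Hence $R/I$ has Krull dimension
zero. On the other hand
$$R/I\cong k[T_i\mid e_i>N]/(F_1',\dots,F_c'),$$
where $F_j'$ arises from $F_j$ by setting the other variables to zero. A
monomial of $F_j'$ would be a product of at least two variables of degrees
greater than $N$, which contradicts $r_j\le2N$. So all $F_j'$ vanish, and
$R/I$ is a polynomial ring of dimension zero. Therefore no $e_i$ exceeds
$N$.
\end{proof}

\section{Groups generated by unipotent bireflections}\label{bireflections}

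We now look for bases of $V^*$ to which Lemma \ref{orbits} applies. Note
that a group generated by $p$-elements acts trivially on every
one-dimensional module.

\begin{lemma}\label{groups}
Let $p>0$. Assume that $G$ is generated by $p$-elements and is not a
$p$-group.
\begin{enumerate}
\item If $U\subset V^*$ is a submodule of codimension one, then some
$\ell\in V^*\setminus U$ has a stabilizer of order at least $3$.
\item If $p$ is odd and there is a two-dimensional subspace $W$ with
$(g-1)V\subseteq W$ for all $g\in G$, then $G$ contains a transvection.
\item If $p\ge5$, then $|G|\ge55$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $s$ of Sylow $p$-subgroups of $G$ satisfies $s>1$ and
$s\equiv1\bmod p$.

(1): The $p'$-part of $|G|$ is at least $s\ge3$, so $G$ has a Sylow
subgroup of order at least $3$ for some prime other than $p$. Average any
form outside $U$ over this subgroup. The result lies outside $U$, because
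$G$ acts trivially on $V^*/U$.

(2): The kernel $K$ of the action on $W$ is a $p$-group. The image
$\bar G\subseteq\SL(W)$ is generated by transvections and is not a
$p$-group, so it contains two transvections with different fixed lines. In
a suitable basis they are
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\ \mu&1\end{smallmatrix}\right)$, and
$\mu\ne0$ is algebraic over $\mathbb F_p$ since $\bar G$ is finite. By
Dickson's theorem \cite[Theorem 2.8.4]{Gorenstein} they generate
$\SL_2(\mathbb F_p(\mu))$ or a group of order $120$. So $G$ contains an
involution $t$. It acts as $-1$ on $W$, and $V=W\oplus V^t$.

The subgroup $K\langle t\rangle$ is normal in $G$, and the Frattini
argument gives $G=K\,C_G(t)$. Thus $C_G(t)$ maps onto $\bar G$ and contains
an element $g$ of order $p$. We have $(g-1)V^t\subseteq V^t\cap W=0$, so
$(g-1)V=(g-1)W$ has dimension one.

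(3): The order $|G|$ is a multiple of $ps$, and $ps\ge55$ unless $p=5$ and
$s=6$. In that case $|G|\ge60$, because a group of order $30$ has a normal
Sylow $5$-subgroup.
\end{proof}

\begin{lemma}\label{chain}
Let $p\ge5$, let $G$ be generated by unipotent bireflections and let
$K\subseteq G$ be a subgroup. Then $(V^*)^K$ has a basis
$\ell_1,\dots,\ell_r$ with
$$\sum_{i=1}^r(|G\ell_i|-1)\le\frac{5N}{2|K|}.$$
\end{lemma}

\begin{proof}
Choose a chain $K=K_0\subset K_1\subset\dots\subset K_s=G$ with
$K_{i+1}=\langle K_i,g_i\rangle$, where $g_i\notin K_i$ is a unipotent
bireflection. Then
$$[K_{i+1}:K_i]\ge[\langle g_i\rangle:\langle g_i\rangle\cap K_i]\ge p,$$
and $(V^*)^{K_{i+1}}$ has codimension at most two in $(V^*)^{K_i}$. Take a
basis adapted to this flag. The forms in $(V^*)^G$ contribute nothing to
the sum, which is therefore at most
$$\sum_{i=0}^{s-1}\frac{2N}{|K_i|}\le\frac{2N}{|K|}\cdot\frac p{p-1}
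\le\frac{5N}{2|K|}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{biref}]
By (F1) we may assume that $G=G^+\ne1$. Let $\B$ be the set of all
unipotent bireflections in $G$. Recall that $(V^*)^g$ is the annihilator of
$(g-1)V$.

\emph{Case 1: $G$ is a $p$-group.} Since $G$ is not centred, $V^*$ is
spanned by forms with non-trivial stabilizer. Their orbits have length at
most $N/5$. Let $K:=\langle g\rangle$ with $g\in\B$. The basis of
$(V^*)^K$ from Lemma \ref{chain} extends to a basis of $V^*$ by at most two
such forms. For this basis
$$\sum_i(o_i-1)\le\frac N2+\frac{2N}5<N,$$
and Lemma \ref{orbits} applies.

\emph{Case 2: $G$ is not a $p$-group.} Some $g\in\B$ lies outside the
largest normal $p$-subgroup of $G$. By Baer's theorem
\cite[Theorem 3.8.2]{Gorenstein}, two conjugates of $g$ generate a subgroup
$K$ which is not a $p$-group. Lemma \ref{groups}(3) gives $|K|\ge55$, and
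$(V^*)^K$ has codimension at most four in $V^*$.

Consider the submodule $W:=\bigcap_{g\in\B}(g-1)V$, of dimension at most
two. If $\dim W=2$, then $(g-1)V=W$ for all $g\in\B$, so $G$ acts trivially
on $V/W$. Lemma \ref{groups}(2) then yields a transvection in $\B$, which
is a contradiction. So $\dim W\le1$, and the submodule
$$U:=W^\perp=\sum_{g\in\B}(V^*)^g$$
has codimension at most one in $V^*$. It is spanned by forms whose orbits
have length at most $N/5$.

Extend the basis of $(V^*)^K$ from Lemma \ref{chain} by such forms to a
basis of $(V^*)^K+U$. If this space is not $V^*$, then it equals $U$, and
Lemma \ref{groups}(1) supplies a last basis vector with orbit length at
most $N/3$. At most four forms have been added in total, so
$$\sum_i(o_i-1)\le N\Bigl(\frac1{22}+\frac35+\frac13\Bigr)
=\frac{323}{330}\,N<N.$$
Again Lemma \ref{orbits} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sylow}]
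In all three cases $A^P$ is Cohen--Macaulay, so $P$ is generated by
unipotent bireflections by (F4). The same is then true for $G^+$, which is
generated by the conjugates of $P$. Theorem \ref{biref} gives Noether's
bound for $G^+$, unless $G^+=P$ is centred. This exception can occur only
in case (1), and then Theorem \ref{main} gives Noether's bound for $G^+$.
Now use (F1).
\end{proof}

\begin{rem}
Let $p\ge5$ and let $G$ be generated by transvections. Then
$\beta(R)\le N$ without exception. Indeed, if $G$ is a centred $p$-group,
then $(V^*)^G$ has codimension one and Lemma \ref{orbits} applies directly.
If $G$ is not a $p$-group, then Theorem \ref{biref} also gives Noether's
bound for the actions of $G$ on $V\oplus V$ and on $V\oplus V^*$.
\end{rem}

\section{The three-dimensional case}\label{three}

{\bf In the two propositions below we assume that $n=3$ and $p>0$.}
For $p$-groups the orbits of linear forms may be too long for Lemma
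\ref{orbits}. In that situation the Gorenstein property is what we need.

\begin{prp}\label{three_p}
If $G$ is a $p$-group, then $\beta(R)\le N$.
\end{prp}

\begin{proof}
Choose a basis $x,w,y$ of $V^*$ such that $kx$ and $U:=kx+kw$ are
submodules. Let $K$ be the kernel of the action on $V^*/kx$. If $K=G$, then
we are done by Lemma \ref{hyperplane}. Otherwise, for every $\ell\notin U$
there is $g\in G$ such that $x,\ell,g\ell$ is a basis of $V^*$. If such an
$\ell$ has a non-trivial stabilizer, then Lemma \ref{orbits} applies. So we
may assume that $G$ acts freely on $V^*\setminus U$.

Each $1\ne\kappa\in K$ is a transvection. It fixes a plane in $V^*$, and
this plane must be $U$. By (F3) we get $A^K=k[x,w,y_K]$ with
$y_K:=\prod_{\kappa\in K}\kappa y$. Put $\nu:=\prod_{g\in G}gy\in R_N$.

The ring $R$ is Cohen--Macaulay by \cite{Smith}. As $G$ is a $p$-group, it
is also quasi-Gorenstein, and hence Gorenstein \cite{FW}. The zero set of
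$x$ and $\nu$ in $V$ is the union of the $G$-translates of the line
$x=y=0$. So
$$\bar R:=R/(x,\nu)$$
is a one-dimensional graded Gorenstein ring. Its only minimal prime is the
kernel of the natural map $\bar R\to A/(x,y)=k[w]$.

The point $v$ with coordinates $(x,w,y)=(0,1,0)$ has stabilizer $K$, and
$\nu/y_K\in A^K$ does not vanish at $v$. By (F2), $x$ and $\nu$ are part of
a regular system of parameters of $V/G$ at the image of $v$. Thus $\bar R$
is generically reduced. Being Cohen--Macaulay, it is reduced. Therefore
$$\bar R\cong k[w^s\mid s\in\Sigma]$$
for a submonoid $\Sigma\subseteq\mathbb N_0$.

The Hilbert series of $R$ has leading term $N^{-1}(1-t)^{-3}$ at $t=1$.
That of $\bar R$ is obtained by multiplying with $(1-t)(1-t^N)$, so it has
leading term $(1-t)^{-1}$. Hence $\Sigma$ has a finite number $\gamma$ of
gaps. Since $\bar R$ is Gorenstein, $\Sigma$ is symmetric \cite{Kunz}, and
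the $a$-invariant of $\bar R$ is $2\gamma-1$. Theorem \ref{Symonds} gives
$a(R)\le-3$, so
$$2\gamma-1=a(R)+1+N\le N-2.$$

Let $s>N$. There are $s-1>2\gamma$ integers $i$ with $0<i<s$, so for one of
them neither $i$ nor $s-i$ is a gap. Hence $\Sigma$ is generated by
elements $\le N$. Lifts of the corresponding generators of $\bar R$,
together with $x$ and $\nu$, generate $R$.
\end{proof}

\begin{prp}\label{three_nonp}
If $G=G^+$ is not a $p$-group, then $\beta(R)\le N$.
\end{prp}

\begin{proof}
The module $V^*$ has a composition factor of dimension at least two, since
otherwise $G$ would be unipotent. If $p=2$, then every involution is a
transvection, as $n=3$. In each of the following cases we find a basis to
which Lemma \ref{orbits} applies.

Suppose first that there is an invariant form $x\ne0$. Then $V^*/kx$ is
simple. The group $G$ contains a transvection; for odd $p$ this is Lemma
\ref{groups}(2) with $W=\ker x$. This transvection fixes some
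$\ell\notin kx$. For suitable $g\in G$ the forms $x,\ell,g\ell$ are a
basis, with orbit lengths at most $1,N/2,N/2$.

Now suppose that $(V^*)^G=0$. Then $V^*$ has a simple submodule $U$ of
dimension at least two. Let $P$ be a Sylow $p$-subgroup of $G$. If
$|P|\ge3$, then we choose a basis of $U$ in the orbit of a non-zero
$P$-fixed form, and complete it by Lemma \ref{groups}(1) if $U\ne V^*$. All
three orbit lengths are at most $N/3$.

It remains to treat $|P|=p=2$. Here $G$ has a normal subgroup $O$ of odd
order and index two. The $2$-group $G/O$ has no non-zero fixed point on
$(V^*)^O$, so $(V^*)^O=0$. By Maschke's theorem $V^*$ has no non-zero
trivial quotient, so $U=V^*$. As $G$ is generated by involutions and is not
a $2$-group, it contains two distinct involutions. Each fixes a plane in
$V^*$, so they fix a common form $\ell\ne0$. The orbit of $\ell$ has length
at most $N/3$ and contains a basis of $V^*$.
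\end{proof}

\begin{proof}[Proof of Theorem \ref{dim3}]
Adding trivial summands we may assume that $n=3$. By (F1) we may assume
that $G=G^+\ne1$. Now apply Propositions \ref{three_p} and
\ref{three_nonp}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semi}]
Put $B:=A^{G^+}$ and $m:=[G:G^+]$. In each case we have shown that
$\beta(B)\le|G^+|$. By (F1), the $R$-module $B$ is generated by products of
at most $m-1$ algebra generators of $B$. These have degrees at most
$(m-1)|G^+|=|G|-|G^+|$. The character $\chi$ is trivial on $G^+$, so
$A_\chi$ is an isotypic component of $B$ under the non-modular group
$G/G^+$. It is therefore a graded direct summand of the $R$-module $B$.
\end{proof}

\begin{rem}\label{open}
A counterexample to Conjecture \ref{conj} would have $n\ge4$, and neither
$R$ nor $A^{G^+}$ would be a complete intersection. For $p\ge5$ there are
just two possibilities. Either $A^P$ is not Cohen--Macaulay although $R$
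is, or $P$ is normal, centred and itself a counterexample. In the second
case $A^P$ is a factorial Gorenstein ring which is not a complete
intersection. We have not been able to exclude these possibilities, nor to
remove the assumption $p\ge5$ from Corollary \ref{sylow}.
\end{rem}

\end{document}
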